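\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.5in]{geometry}

\def \p{\mathbb{P}}
\def \q{\mathbb{Q}}
\def \A{\mathbb{A}}
\def \V{\mathcal{V}}
\def \K{\mathcal{K}}
\def \O{\mathcal{O}}
\def \k{{\bf k}}
\def \trop{\textup{trop}}
\def \Trop{\textup{Trop}}
\def \In{\textup{in}}
\def \ord{\textup{ord}}
\def \gr{\textup{gr}}
\def \SL{\textup{SL}}
\def \GL{\textup{GL}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{REM}{Remark}

\begin{document}
\title[The fundamental theorem of spherical tropical geometry]{A short proof of the fundamental theorem of spherical tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

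\begin{abstract}
Let $Y$ be a subvariety of a spherical homogeneous space $G/H$. The fundamental theorem of Kaveh and Manon says that initial ideals, Puiseux curves and divisors at infinity all attach the same tropical variety to $Y$. We give a short, self-contained proof which uses no structure theory of spherical embeddings. The main step applies the Lie--Kolchin theorem inside the radical of an initial ideal. We also show that $\dim(G/H)+1$ Borel subgroups are enough to compute the tropical variety of every $Y$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
We work over an algebraically closed field $\k$ whose characteristic is zero.\footnote{The characteristic enters the proof once, in Section \ref{subsec-initial}, through complete reducibility.}
Fix a connected reductive group $G$ and a spherical homogeneous space $X = G/H$. Thus each Borel subgroup $B \subset G$ has an open orbit $X_B \subset X$. The purpose of this paper is to give an elementary proof of the fundamental theorem of tropical geometry for subvarieties of $X$.

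Tropicalization in this setting was introduced by Vogiannou (see \cite{TV}), who built on the work of Luna and Vust on formal curves (\cite{LV}) and on that of Tevelev for tori (\cite{Tevelev}). The description by initial ideals, and with it the fundamental theorem, is due to Kaveh and Manon (\cite{KM}). Nash extended the theorem to spherical embeddings (\cite{Nash}), and Coles realized the tropicalization map as a retraction of a Berkovich space (\cite{Coles}).

Let us recall the statement. For a subvariety of a torus, the classical theorem says that a rational vector is the vector of orders of a Puiseux point exactly when the corresponding initial ideal is free of monomials (\cite[Section 3.2]{MS}). For $Y \subset X$, rational vectors are replaced by the set $\V$ of $G$-invariant $\q$-valued valuations of $\k(X)$, and monomials by $B$-eigensections. The equations of $Y$ can be recorded in two ways. One is the family of ideals $J_B \subset \k[X_B]$ of the intersections $Y \cap X_B$. The other is the homogeneous ideal $I$ of $Y$ in the algebra of sections $A$ of a $G$-linearized very ample line bundle on a projective embedding of $X$. Each $v \in \V$ gives a valuation $\tilde{v}$ on $A$, as well as an embedding $X_v$ of $X$ with a divisor at infinity $D_v$. Each Puiseux point $\gamma$ of $X$ gives an element $\Trop(\gamma) \in \V$. The following is \cite[Theorem 4 and Section 5.2]{KM}.

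\begin{THM}[Fundamental theorem] \label{th-main}
For every subvariety $Y \subset X$, these four subsets of $\V$ are equal:
\begin{itemize}
\item[(a)] The set $\trop(I)$ of all $v$ such that, for some Borel subgroup $B$, the initial ideal $\In_{\tilde{v}}(I)$ contains no $B$-eigensection.
\item[(b)] The union, over all Borel subgroups $B$, of the sets $$\trop_B(J_B) = \{ v \in \V \mid \In_v(J_B) \neq \gr_v(\k[X_B]) \}.$$
\item[(c)] The set $\Trop(Y)$ of all $\Trop(\gamma)$ with $\gamma$ a Puiseux point of $Y$.
\item[(d)] The set of all $v$ such that the closure of $Y$ in $X_v$ meets $D_v$.
\end{itemize}
Moreover, the union in (b) can be restricted to finitely many Borel subgroups, chosen independently of $Y$.
\end{THM}

The only earlier proof we know is the one in \cite{KM}. There (b) is compared with (d) through the structure theorem for the $B$-stable affine chart of $X_v$ (\cite[Theorem 2.1]{Knop}), together with a Rees algebra and a blowup. The treatment of (a) uses the lifting of invariant valuations to $\k(G)$. Finiteness is deduced from a complete colored fan and the theory of morphisms between embeddings (\cite[Theorem 4.1]{Knop}). The equality of (c) and (d) is quoted from Vogiannou.

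We use none of these results. Instead we prove a single cycle of inclusions
$$\textup{(b)} \subset \textup{(a)} \subset \textup{(d)} \subset \textup{(c)} \subset \textup{(b)}.$$
The tools are the Nullstellensatz, the Lie--Kolchin theorem, complete reducibility, and the existence of a curve through two points of a variety. About $X_v$, which occurs in the statement, we use only its defining property.

Section \ref{sec-ideals} contains the first two inclusions. The main one is (a) $\subset$ (d), and its proof needs no $B$-stable chart of $X_v$. If the closure of $Y$ misses $D_v$, we apply the Nullstellensatz on an {\it arbitrary} affine chart meeting $D_v$, and on all its translates. This puts a whole $G$-orbit in the radical of $\In_{\tilde{v}}(I)$. The radical is a vector space, so it contains a nonzero $G$-module, and hence an eigenvector of every Borel subgroup.

Section \ref{sec-curves} contains the other two inclusions. The finiteness assertion comes with the last one, from the fact that a valuation on a vector space attains its minimum on any finite spanning set. One more paragraph gives an explicit bound, which is attained by projective spaces.

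\begin{THM} \label{th-bound}
In Theorem \ref{th-main}(b) it is enough to use $\dim(X)+1$ suitable Borel subgroups, chosen independently of $Y$.
\end{THM}

\begin{REM}
Several ingredients are classical. Lemma \ref{lem-general} goes back to Sumihiro and to Luna and Vust (\cite{Sumihiro, LV}), and we prove it as in \cite[Lemma 1.4]{Knop}. Proposition \ref{prop-d-c} is one half of Vogiannou's criterion, and its proof is the usual argument with formal curves (\cite[Section 4]{LV}, \cite{Tevelev, TV}). Extracting a $B$-eigenvector from a $G$-module is a standard device in \cite{Knop}. What we believe to be new is its use in the radical of the initial ideal (Proposition \ref{prop-a-d}), the direct passage from curves to Borel charts (Proposition \ref{prop-c-b}), and Theorem \ref{th-bound}. We do not discuss the other results of \cite{KM}, such as the description and fan structure of an individual set $\trop_B(J_B)$.
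\end{REM}

\bigskip

\noindent{\bf Notation:}
\begin{itemize}
\item Subvarieties are locally closed and may be reducible.
\item Valuations are trivial on $\k^*$, take values in $\q$, and send $0$ to $\infty$.
\item $\overline{\K} = \bigcup_n \k((t^{1/n}))$ is the field of Puiseux series, with valuation $\ord_t$. A Puiseux point is a $\overline{\K}$-point.
\item A property holds for {\it general} $g \in G$ if it holds on a nonempty open subset of $G$. As $G$ is irreducible, finitely many such properties can be imposed at once.
\end{itemize}

\section{Preliminaries on sections and embeddings} \label{sec-prelim}
\subsection{The algebra of sections}
Let $\overline{X}$ be a projective equivariant embedding of $X$ and $L$ a $G$-linearized very ample line bundle on it. Put $A = \bigoplus_{i \geq 0} A_i$, where $A_i = H^0(\overline{X}, L^{\otimes i})$. Each $A_i$ is a finite dimensional rational $G$-module. A {\it $B$-eigensection} is a nonzero $B$-eigenvector in some $A_i$. Its zero set is closed and $B$-stable, so it has no zero on the dense orbit $X_B$.

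For $m>0$ and $0 \neq q \in A_m$, let $\overline{X}_q$ be the open set where $q \neq 0$. These sets form a basis of the topology of $\overline{X}$, and the regular functions on $\overline{X}_q$ are the fractions $F/q^n$ with $F \in A_{mn}$ (\cite[Lemma II.5.14]{Hartshorne}).

Fix a subvariety $Y \subset X$, and let $I = \bigoplus_i I_i$ be the ideal of sections vanishing on $Y$. Multiplying the numerator and denominator of a fraction by $q$, we get:
\begin{equation} \label{equ-clear}
\textup{if $f \in \k[\overline{X}_q]$ vanishes on $Y \cap \overline{X}_q$, then $f = F/q^n$ with $n > 0$ and $F \in I_{mn}$.}
\end{equation}

\begin{Lem} \label{lem-s}
For each Borel subgroup $B$ there is a $B$-eigensection $s$ of positive degree with $\overline{X}_s = X_B$.
\end{Lem}
\begin{proof}
For some $d>0$, the sections in $A_d$ that vanish outside $X_B$ form a nonzero $B$-module. By the Lie--Kolchin theorem it contains an eigenvector $s$. Then $s$ vanishes outside $X_B$ and nowhere on $X_B$.
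\end{proof}

From now on $s \in A_d$ denotes such a section for one fixed Borel subgroup $B_0$. (In \cite{KM} the bundle $L$ is chosen so that $d=1$.)

\subsection{The embedding of a ray}
For $0 \neq v \in \V$, the embedding $X_v$ attached to the ray of $v$ is the normal $G$-variety with two orbits, $X$ and a divisor $D_v$, such that $v$ is a positive multiple of the order of vanishing along $D_v$ (\cite{LV}, \cite[Section 3]{Knop}). For $v=0$ we put $X_v = D_v = X$. In both cases $D_v$ is a closed orbit and
\begin{equation} \label{equ-local-ring}
\O_{X_v, D_v} = \{ f \in \k(X) \mid v(f) \geq 0 \}, \textup{ with maximal ideal } \{ f \mid v(f) > 0\}.
\end{equation}
We write $\overline{Y}$ for the closure of $Y$ in $X_v$.

\section{The tropical variety via initial ideals} \label{sec-ideals}
In this section we recall the definitions behind the sets (a) and (b), and prove that (b) $\subset$ (a) $\subset$ (d). Throughout, $v$ is an element of $\V$.

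\subsection{Initial ideals} \label{subsec-initial}
\begin{Def}[Initial ideal]
Let $u$ be a valuation on a domain $R$, and put $\gr_u(R) = \bigoplus_{a \in \q} R_{u \geq a}/R_{u > a}$. The {\it initial form} $\In_u(f)$ of $0 \neq f \in R$ is its class in degree $u(f)$. The {\it initial ideal} $\In_u(J)$ of an ideal $J$ is generated by the initial forms of the nonzero elements of $J$.
\end{Def}

Initial forms are multiplicative. The piece of $\In_u(J)$ of degree $a$ is the image of $J \cap R_{u \geq a}$, because the direct sum of these images is already an ideal. Looking for $1$ in degree $0$, we obtain:\footnote{Only degree $0$ is involved, so the criterion is the same if one keeps just the degrees $a \geq 0$, as in \cite[Section 4.1]{KM}.}
\begin{equation} \label{equ-in-J}
v \notin \trop_B(J_B) \iff v(f-1) > 0 \textup{ for some } f \in J_B.
\end{equation}

Next we pass to the algebra $A$. For $f \in A_i$ put $\tilde{v}(f) = \frac{1}{d}\, v(f^d/s^i)$. This is additive on products, and
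\begin{equation} \label{equ-v-tilde}
\tilde{v}(f) - \tilde{v}(h) = v(f/h) \quad \textup{for } f, h \in A_i,\ h \neq 0.
\end{equation}
Taking the minimum over homogeneous components extends $\tilde{v}$ to a valuation on $A$. For $d=1$ it is the valuation of \cite[Section 4.2]{KM}.

\begin{Lem} \label{lem-invariant}
The valuation $\tilde{v}$ is $G$-invariant.
\end{Lem}
\begin{proof}
Fix $0 \neq f \in A_i$ and let $\chi(g) = \tilde{v}(g f) - \tilde{v}(f) = v(gf/f)$. Since $v$ is invariant, $\chi(gg') = v(gg'f/gf) + v(gf/f) = \chi(g') + \chi(g)$. Nonzero sections with distinct values of $\tilde{v}$ are linearly independent, so $\chi(G)$ is a finite subgroup of $\q$. Hence $\chi = 0$.
\end{proof}

It follows that $\gr_{\tilde{v}}(A)$ is the direct sum of the finite dimensional $G$-modules
$$Q_{i,a} = (A_i)_{\tilde{v} \geq a} / (A_i)_{\tilde{v} > a}.$$
By complete reducibility, each $B$-eigenvector of $Q_{i,a}$ has the form $\In_{\tilde{v}}(e)$ with $e \in A_i$ a $B$-eigensection. These eigenvectors are the $B$-eigensections meant in Theorem \ref{th-main}(a). As $I$ is homogeneous, $\In_{\tilde{v}}(I) \cap Q_{i,a}$ is the image of $(I_i)_{\tilde{v} \geq a}$. So by \eqref{equ-v-tilde}, for $0 \neq h \in A_i$ we have:
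\begin{equation} \label{equ-in-I}
\In_{\tilde{v}}(h) \in \In_{\tilde{v}}(I) \iff v(F/h - 1) > 0 \textup{ for some } F \in I_i.
\end{equation}

\begin{Prop}[(b) $\subset$ (a)] \label{prop-b-a}
If $\In_{\tilde{v}}(I)$ contains a $B$-eigensection, then $v \notin \trop_B(J_B)$.
\end{Prop}
\begin{proof}
By \eqref{equ-in-I} there are a $B$-eigensection $e \in A_i$ and $F \in I_i$ with $v(F/e - 1) > 0$. Since $e$ has no zero on $X_B$, we have $F/e \in J_B$. Now use \eqref{equ-in-J}.
\end{proof}

\subsection{The radical of the initial ideal}
We come to the main step.

\begin{Prop}[(a) $\subset$ (d)] \label{prop-a-d}
If $\overline{Y} \cap D_v = \emptyset$, then $\In_{\tilde{v}}(I)$ contains a $B$-eigensection for every Borel subgroup $B$.
\end{Prop}
\begin{proof}
Choose any affine open set $U \subset X_v$ that meets $D_v$, and any nonzero section $q$ of positive degree $m$ with $\overline{X}_q \subset U \cap X$.

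Let $g \in G$. The affine open set $gU$ meets $D_v$, and its closed subsets $\overline{Y} \cap gU$ and $D_v \cap gU$ are disjoint. By the Nullstellensatz, some $f \in \k[gU]$ equals $0$ on the first and $1$ on the second. Then $v(f-1) > 0$ by \eqref{equ-local-ring}. Since $\overline{X}_{gq} \subset gU \cap X$, we can use \eqref{equ-clear} to write $f = F/(gq)^n$ with $F \in I_{mn}$. Now \eqref{equ-in-I} gives
$$\big(g \cdot \In_{\tilde{v}}(q)\big)^n = \In_{\tilde{v}}\big((gq)^n\big) \in \In_{\tilde{v}}(I).$$

Thus the radical of $\In_{\tilde{v}}(I)$ contains the $G$-orbit of $\In_{\tilde{v}}(q)$. It therefore contains the span of this orbit, which is a nonzero $G$-submodule of $Q_{m, \tilde{v}(q)}$. For any $B$, the Lie--Kolchin theorem gives a $B$-eigenvector $\In_{\tilde{v}}(e)$ in this submodule. Some power $\In_{\tilde{v}}(e)^N = \In_{\tilde{v}}(e^N)$ lies in $\In_{\tilde{v}}(I)$, and it is again a $B$-eigensection.
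\end{proof}

\section{The tropical variety via formal curves} \label{sec-curves}
In this section we recall the map $\Trop$, prove that (d) $\subset$ (c) $\subset$ (b), and deduce the two theorems.

\subsection{The tropicalization map}
Let $\gamma \in X(\overline{\K})$. Choose a basis of the fiber of $L$ at $\gamma$. Then each $f \in A_i$ has a value $f(\gamma) \in \overline{\K}$, and we put
$$w(f) = \ord_t f(\gamma), \qquad \bar{w}(f) = \min_{g \in G} w(gf).$$
The minimum exists because $w$ takes only finitely many values on the finite dimensional space $A_i$.

\begin{Lem}[Sumihiro, Luna--Vust] \label{lem-general}
Let $f, h \in A_i$ be nonzero. Then $\bar{w}(f)$ and $\bar{w}(h)$ are finite. For general $g \in G$ the function $f/h$ is defined at $g\gamma$, and its value there has order $\bar{w}(f) - \bar{w}(h)$.
\end{Lem}
\begin{proof}
The translates of $\overline{X}_f$ cover $X$. One of them contains $\gamma$, so $\bar{w}(f) < \infty$. The condition $w > \bar{w}(f)$ defines a linear subspace of $A_i$ which does not contain the orbit $Gf$. Hence $w(g^{-1}f) = \bar{w}(f)$ for general $g$. The same holds for $h$, and $(f/h)(g\gamma) = (g^{-1}f)(\gamma) / (g^{-1}h)(\gamma)$.
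\end{proof}

Every nonzero rational function on $X$ is such a ratio, so the following makes sense.

\begin{Def}[Tropicalization map]
For $0 \neq f \in \k(X)$, let $\Trop(\gamma)(f)$ be $\ord_t f(g\gamma)$ for general $g \in G$.
\end{Def}

Finite intersections and translates of nonempty open subsets of $G$ are nonempty and open, so $\Trop(\gamma)$ is a $G$-invariant valuation.

\subsection{From the divisor at infinity to curves}
\begin{Prop}[(d) $\subset$ (c)] \label{prop-d-c}
If $\overline{Y} \cap D_v \neq \emptyset$, then $v \in \Trop(Y)$.
\end{Prop}
\begin{proof}
Take $x \in \overline{Y} \cap D_v$. There is $\gamma \in X_v(\k[[t]])$ with $\gamma(0) = x$ whose generic point maps to $Y$. Indeed, if $x \in Y$ take $\gamma$ constant. Otherwise join $x$ to a point of $Y$ by an irreducible curve in $\overline{Y}$ (\cite[Section 6]{Mumford}), normalize the curve, and complete it at a point over $x$. Let $u = \Trop(\gamma)$.

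Let $0 \neq f \in \k(X)$ with $v(f) \geq 0$. Since $Gx = D_v$, it follows from \eqref{equ-local-ring} that for general $g$ the function $f$ is regular at $gx$, and vanishes there exactly when $v(f) > 0$. For such $g$, the value $f(g\gamma)$ is a power series with constant term $f(gx)$. So $v(f) = 0$ implies $u(f) = 0$, and $v(f) > 0$ implies $u(f) > 0$.

The value group of $v$ is cyclic, hence $u = cv$ for a rational number $c > 0$. The substitution $t \mapsto t^{1/c}$ fixes $\k$ and divides all orders by $c$. It turns $\gamma$ into a Puiseux point of $Y$ with tropicalization $v$.
\end{proof}

\subsection{From curves to Borel charts}
Recall that $\overline{X}_s = X_{B_0}$. Let $M \subset A_d$ be the span of the orbit $Gs$, and choose translates $s_1 = g_1 s, \ldots, s_r = g_r s$ that span $M$. Put $B_j = g_j B_0 g_j^{-1}$, so that $X_{B_j} = \overline{X}_{s_j}$. These choices do not involve $Y$.

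\begin{Prop}[(c) $\subset$ (b)] \label{prop-c-b}
We have $\Trop(Y) \subset \bigcup_{j=1}^r \trop_{B_j}(J_{B_j})$.
\end{Prop}
\begin{proof}
Let $\gamma \in Y(\overline{\K})$ and $v = \Trop(\gamma)$. Every translate of $s$ is a linear combination of the $s_j$, so for some $j$ we have
\begin{equation} \label{equ-min}
w(s_j) = \bar{w}(s).
\end{equation}
This value is finite, so $\gamma$ lies in $X_{B_j}$. Also $\bar{w}(s_j^n) = n \bar{w}(s) = w(s_j^n)$ for all $n \geq 0$.

Take $f \in J_{B_j}$ and write $1 - f = F/s_j^n$. Since $f(\gamma) = 0$, we have $F(\gamma) = s_j(\gamma)^n \neq 0$. By Lemma \ref{lem-general},
$$v(1-f) = \bar{w}(F) - \bar{w}(s_j^n) \leq w(F) - w(s_j^n) = 0.$$
Hence $v \in \trop_{B_j}(J_{B_j})$ by \eqref{equ-in-J}.
\end{proof}

\subsection{The fundamental theorem}
\begin{proof}[Proof of Theorem \ref{th-main}]
Propositions \ref{prop-b-a}, \ref{prop-a-d}, \ref{prop-d-c} and \ref{prop-c-b}, in this order, give
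$$\bigcup_B \trop_B(J_B) \subset \trop(I) \subset \{ v \mid \overline{Y} \cap D_v \neq \emptyset\} \subset \Trop(Y) \subset \bigcup_{j=1}^r \trop_{B_j}(J_{B_j}).$$
The last set is contained in the first, so all five are equal.
\end{proof}

\begin{Rem}
The theorem also holds for subschemes of $X$. Indeed, $v(f-1) > 0$ implies $v(f^n - 1) > 0$. So by \eqref{equ-in-J} and \eqref{equ-in-I}, the sets (a) and (b) depend only on the radicals of $I$ and the $J_B$. The sets (c) and (d) clearly depend only on the reduced subscheme.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{th-bound}]
The proof of Proposition \ref{prop-c-b} uses only one property of the translates $s_j$: for each $\gamma \in X(\overline{\K})$, one of them satisfies \eqref{equ-min}. We find $\dim(X)+1$ translates with this property.

The sections in $M$ have no common zero on $X$, so they define a morphism $X \to \p(M^*)$. Let $Z$ be the closure of its image. Since $Gs$ spans $M$, the hyperplane $\{gs = 0\}$ avoids any prescribed finite subset of $\p(M^*)$ for general $g$. Intersecting with a general such hyperplane therefore lowers the dimension of any given nonempty closed subset. As $\dim(Z) \leq \dim(X)$, there are $\dim(X)+1$ translates $s_j$ with no common zero on $Z$.

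Given $\gamma$, the minimum of $w$ on $M$ is $\bar{w}(s)$. Let $z \in M^*$ send $f$ to the coefficient of $t^{\bar{w}(s)}$ in $f(\gamma)$. Then $z \neq 0$, and $[z]$ is the limit at $t=0$ of the image of $\gamma$ in $\p(M^*)$. Hence $[z] \in Z$. So $z(s_j) \neq 0$ for some $j$, which is \eqref{equ-min}.
\end{proof}

\section{Some examples}
\subsection{The plane without the origin}
Let $G = \SL(2, \k)$ act on $X = \A^2 \setminus \{0\}$, and let $\overline{X} = \p^2$ with coordinates $(x:y:z)$ and $L = \O(1)$. We can take $s = yz$. Then $M$ is spanned by the translates $xz$ and $yz$. By Proposition \ref{prop-c-b}, the charts $\{x \neq 0\}$ and $\{y \neq 0\}$ compute every tropical variety. These are the two charts used in \cite[Section 6.2]{KM}.

\subsection{Invertible matrices of size two}
Let $G = \GL(2, \k) \times \GL(2, \k)$ act on $X = \GL(2, \k)$ from both sides. Let $\overline{X} = \p^4$, with coordinates the matrix entries $x_{ij}$ and an invariant coordinate $z$, and let $L = \O(1)$. We can take $s = x_{21} z \det$. Then $M$ is spanned by the four sections $x_{ij} z \det$, each of which is a translate of $s$ up to sign. So the four charts $\{x_{ij} \neq 0\}$ suffice.

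\subsection{Projective space}
Let $G = \SL(n+1, \k)$ act on $X = \p^n$. The open Borel orbits are the complements of hyperplanes. Given at most $n$ Borel subgroups, let $Y$ be a point common to their hyperplanes. For each of them $J_B$ is the unit ideal, so $\trop_B(J_B) = \emptyset$. But $\Trop(Y) = \{0\}$. Hence the bound in Theorem \ref{th-bound} cannot be lowered in general.

\end{document}
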